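# Space-optimal vertex cover in dynamic streams: a short proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naidu and Shah proved that an $\alpha$-approximate minimum vertex cover can be found in a dynamic graph stream with $O(n^2/\alpha^2)$ bits, for $\alpha\le n^{1-\delta}$. We give a short, self-contained proof. The algorithm stores two bit matrices, and its analysis consists of two elementary lemmas and linear algebra over $\mathbb F_2$. The same proof extends the range to $\alpha\le n/\log^2 n$. It also gives a $6$-approximation whenever the optimum is at most $n/\alpha$.

## 1. Introduction

A simple graph $G$ on $V=[n]$, with $n\ge2$, is given by a stream of edge insertions and deletions. The stream is fixed in advance and is read once. Let $\tau$ be the minimum size of a vertex cover of $G$. Space is measured in bits, and includes stored randomness and the memory used after the stream ends. Throughout, $c$ is an arbitrary fixed positive integer, and implied constants may depend on it.

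### Previous results

Dark and Konrad [DK20] proved a lower bound of $\Omega(n^2/\alpha^2)$ bits for $\alpha$-approximate vertex cover. They also gave a deterministic algorithm that matches it up to a logarithmic factor. Chitnis et al. [CCE+16] find a minimum vertex cover with $k^2\operatorname{polylog} n$ bits under the promise $\tau\le k$.

Naidu and Shah [NS22] removed the logarithmic gap. For every fixed $\delta>0$ and every $\alpha\le n^{1-\delta}$, their randomised algorithm uses $O(n^2/\alpha^2)$ bits and succeeds with high probability. Theirs is the only previous proof we know of. It combines:

- a match-or-sparsify lemma adapted from Assadi and Shah [AS22], whose proof takes a long appendix;
- the neighbourhood edge samplers and neighbourhood size testers of [AS22];
- the algorithm of [CCE+16], for the case of a small optimum;
- a random vertex partition, analysed with limited-independence tail bounds and a division of the parts into three types.

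### What is new

We prove their theorem without any of these ingredients. Beyond linear algebra and the union bound, we use only two facts: fields of order $2^s$ exist, and a nonzero polynomial of degree at most $d$ has at most $d$ roots.

**Theorem 1.** *For every $1\le\alpha\le n$ there is a dynamic streaming algorithm that uses $O(n^2/\alpha^2+\log^4 n)$ bits and, with probability at least $1-n^{-c}$, outputs a vertex cover of size at most $\alpha\tau$.*

The space is $O(n^2/\alpha^2)$ whenever $\alpha=O(n/\log^2 n)$. This includes $\alpha\le n^{1-\delta}$ for every fixed $\delta>0$, so Theorem 1 contains the theorem of [NS22]. We derive it from a stronger statement.

**Theorem 2.** *For every integer $k\ge1$ there is a dynamic streaming algorithm that uses $O(k^2+\log^4 n)$ bits and, with probability at least $1-n^{-c}$, either correctly reports that $\tau>k$ or lists a vertex cover of size at most $6\tau$.*

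*Proof of Theorem 1 from Theorem 2.* If $\alpha<6$, store the adjacency matrix and solve the problem exactly. Otherwise apply Theorem 2 with $k=\lceil n/\alpha\rceil$. If it lists a cover, output that cover. If it reports $\tau>k$, answer "all of $V$", which is a cover of size $n<\alpha\tau$. ∎

Like the theorem of [NS22], these results concern space and make no claim about running time. Our decoder searches through $n^{O(\log n)}$ vectors.

### The idea

The adjacency matrix has rank $O(\tau)$, and it still does after some of its entries are erased at random. When $\tau\le k$, an $O(k)\times O(k)$ bit sketch of such a matrix reveals all the *sparse* vectors in its column space, provided $k\ge\log^2 n$. The key lemma says that these sparse vectors span the neighbourhood vectors of all vertices outside a recognisable set $S$ of size $O(\tau)$. We can therefore invert the sketch on their span and recover $G-S$ exactly.

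### Credit

Studying matchings through random matrices supported on the edges goes back to Tutte [Tut47] and Lovász [Lov79]. Cheriyan [Che97] used such matrices to find the Gallai–Edmonds decomposition and bipartite vertex covers. Clarkson and Woodruff [CW09] used two-sided sketches to test rank, and Bury and Schwiegelshohn [BS15] applied rank sketches to matching size in dynamic streams. Our generator for random bits is the powering construction of Alon, Goldreich, Håstad and Peralta [AGHP92]. The broad plan of removing $O(\tau)$ vertices and then handling an easier remainder is also that of [NS22]. The new steps are Lemma 3 and the decoder built on it.

## 2. Two lemmas

All vectors and matrices are over $\mathbb F=\mathbb F_2$. We write $e_v$ for a unit vector and $\operatorname{col}(T)$ for the column space of $T$. For $J\subseteq V$, we write $\mathbb F^J$ for the space of vectors in $\mathbb F^n$ supported on $J$. Put
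$$\lambda=\lceil\log_2(n+1)\rceil,\qquad t=(c+3)\lambda .$$
A vector in $\mathbb F^n$ is **sparse** if it has at most $t$ nonzero entries. There are at most $(n+1)^t\le 2^{t\lambda}$ sparse vectors.

### Sparse vectors span almost all neighbourhoods

Let $A$ be the adjacency matrix of $G$. Let $R$ be a uniformly random $n\times n$ matrix, not required to be symmetric, and set $B_{uv}=A_{uv}R_{uv}$. Define the $n\times 3n$ matrix $M=[\,A\mid B\mid B^{\mathsf T}\,]$, and let
$$W=\operatorname{col}(M),\qquad S=\{v: e_v\in W\},\qquad L=\operatorname{span}\{x\in W: x\text{ is sparse}\}.$$

A minimum vertex cover indexes $\tau$ rows and $3\tau$ columns of $M$, and together these contain every nonzero entry of $M$. Since unit vectors are linearly independent,
$$|S|\le\dim W\le4\tau. \tag{1}$$

**Lemma 3.** *With probability at least $1-n2^{-t}$, every vertex $v\notin S$ satisfies $Ae_v\in L$.*

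*Proof.* Fix $v$, with neighbourhood $N(v)$. Condition on all columns of $B$ except $Be_v$, and let $U\subseteq W$ be their span. The column $Be_v$ is still uniform in $\mathbb F^{N(v)}$. Choose a maximal set $J\subseteq N(v)$ whose unit vectors are linearly independent modulo $U$.

*Case $|J|\ge t$.* Modulo $U$, the vector $Be_v$ is uniform in a space of dimension $|J|$. So $Be_v\notin U$, except with probability at most $2^{-t}$. When $Be_v\notin U$, some vector $y$ is orthogonal to $U$ but not to $Be_v$. This says that $B^{\mathsf T}y=e_v$, so $v\in S$.

*Case $|J|<t$.* By maximality, for each $u\in N(v)$ there is $z_u\in\mathbb F^J$ with $e_u+z_u\in U$. Each $e_u+z_u$ is sparse, so it lies in $L$. Summing over $u\in N(v)$ gives
$$Ae_v+z\in L\qquad\text{for some } z\in\mathbb F^J.$$
Both $Ae_v$ and $Ae_v+z$ lie in $W$, so $z\in W$. As $z$ is sparse, $z\in L$. Hence $Ae_v\in L$.

A union bound over $v$ finishes the proof. ∎

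### Fingerprints

Identify $\mathbb F^s$, as a vector space, with the field of order $2^s$. An **$s\times d$ fingerprint** is the matrix with columns $a,a^2,\dots,a^d$, where $a$ is a uniformly random field element.

To store a fingerprint, we keep $a$ and an irreducible polynomial of degree $s$. The polynomial can be found by exhaustive search in $O(s)$ space. Any column can then be computed in $O(s+\log d)$ space. The following lemma is standard.

**Lemma 4.** *Let $H$ be an $(r+t)\times d$ fingerprint.*

*(a) Fix a set $\Omega\subseteq\mathbb F^d$ with $|\Omega|\le2^r$. With probability at least $1-d2^{-t}$, we have $Hx\ne0$ for every nonzero $x\in\Omega$.*

*(b) Fix an $r\times d$ matrix $T$. With probability at least $1-d2^{-t}$, we have $\operatorname{col}(TH^{\mathsf T})=\operatorname{col}(T)$.*

*Proof.* For $x\neq0$, the element $Hx=\sum_jx_ja^j$ is zero for at most $d$ of the $2^{r+t}$ values of $a$. A union bound gives (a).

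For (b), apply (a) to the row space of $T$. If $H$ is injective on this space, then $HT^{\mathsf T}$, and hence $TH^{\mathsf T}$, has the same rank as $T$. Since $\operatorname{col}(TH^{\mathsf T})\subseteq\operatorname{col}(T)$, the two spaces are equal. ∎

## 3. Proof of Theorem 2

We first assume free access to the random matrix $R$. Section 3.3 removes this assumption.

### 3.1 The algorithm

Let
$$m=(4k+1+t\lambda)+t=O(k+\log^2n).$$
Choose an $m\times n$ fingerprint $P$ and an $(m+t)\times3n$ fingerprint $Q$, with $P,Q,R$ independent.

**During the stream,** maintain the two matrices
$$Y=PMQ^{\mathsf T},\qquad Z=PAP^{\mathsf T}.$$
Inserting or deleting an edge $uv$ flips two entries of $A$. It also flips at most six entries of $M$, determined by $u$, $v$, $R_{uv}$ and $R_{vu}$. Flipping $M_{ij}$ adds $(Pe_i)(Qe_j)^{\mathsf T}$ to $Y$, and flipping $A_{ij}$ adds $(Pe_i)(Pe_j)^{\mathsf T}$ to $Z$.

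**After the stream,** call a vector $x$ *accepted* if it is sparse and $Px\in\operatorname{col}(Y)$. Let $\widehat S=\{v: e_v\text{ is accepted}\}$.

1. If $\operatorname{rank}Y>4k$, report "$\tau>k$" and stop.
2. Run through the accepted vectors $x$. Keep $x$ if $Px$ is outside the span of the images of the vectors already kept. Let $X$ be the matrix whose columns are the kept vectors. The columns of $PX$ are independent, so we can compute $\Lambda$ with $\Lambda PX=I$.
3. Let $\widehat A=(X\Lambda)\,Z\,(X\Lambda)^{\mathsf T}$. Greedily choose a maximal matching among the pairs $u<v$ with $u,v\notin\widehat S$ and $\widehat A_{uv}=1$. Output $\widehat S$ together with the matched vertices.

### 3.2 Correctness

A report in step 1 is always correct, because $\operatorname{rank}Y\le\dim W\le4\tau$ by (1).

Given $R$, fix a subspace $W_0\subseteq W$ of dimension $\min(\dim W,\,4k+1)$. The following three events hold simultaneously, except with probability at most $(n+n+3n)2^{-t}=5n2^{-t}$.

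- **(E1)** $Ae_v\in L$ for every $v\notin S$. This is Lemma 3.
- **(E2)** If $w\in W_0$, $x$ is sparse and $Pw=Px$, then $w=x$. This is Lemma 4(a), applied given $R$ to the at most $2^{4k+1+t\lambda}$ vectors $w+x$.
- **(E3)** $\operatorname{col}(Y)=PW$. This is Lemma 4(b), applied given $R$ and $P$ to $T=PM$.

Assume that these events hold and that $\operatorname{rank}Y\le4k$.

**The decoder finds $S$ and $L$.** By (E2) with $x=0$, the map $P$ is injective on $W_0$. By (E3),
$$\dim W_0\le\dim PW=\operatorname{rank}Y\le4k,$$
so $W_0=W$. Now (E2) and (E3) show that the accepted vectors are exactly the sparse vectors of $W$. Thus $\widehat S=S$. Since $P$ is injective on $L\subseteq W$, the columns of $X$ form a basis of $L$. From $\Lambda PX=I$ we get
$$X\Lambda Px=x\qquad\text{for all }x\in L. \tag{2}$$

**The decoder recovers $G-S$.** Let $\Pi$ be the diagonal projection that sets the coordinates in $S$ to zero. Then $D=\Pi A\Pi$ is the adjacency matrix of $G-S$, padded with zeros. Put $K=\Pi X\Lambda P$. By (2), $K$ agrees with $\Pi$ on $L$. This has two consequences.

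- For $v\in S$ we have $e_v\in L$, so $Ke_v=\Pi e_v=0$. Hence $K=K\Pi$.
- Since $\mathbb F^S\subseteq L$, the projection $\Pi$ maps $L$ into $L$. By (E1), every column of $D$ therefore lies in $L$. Hence $KD=\Pi D=D$, and transposing gives $DK^{\mathsf T}=D$.

Therefore
$$\Pi\widehat A\,\Pi=KAK^{\mathsf T}=K\,\Pi A\Pi\,K^{\mathsf T}=KDK^{\mathsf T}=D.$$

So step 3 finds a maximal matching of $G-S$, and the output is a vertex cover of $G$. A matching in $G$ has at most $\tau$ edges. By (1), the output has at most $4\tau+2\tau=6\tau$ vertices.

### 3.3 Storing $R$

Let $r=m(m+t)$ be the number of entries of $Y$, and regard $R$ as a vector in $\mathbb F^{n^2}$. In place of a uniform $R$, the actual algorithm uses
$$R=H^{\mathsf T}b,$$
where $H$ is an $(r+t)\times n^2$ fingerprint and $b\in\mathbb F^{r+t}$ is uniform, with $P,Q,H,b$ independent. It stores $H$ and $b$ in $O(r)$ bits and computes entries of $R$ on demand.

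Fix $G$, $P$ and $Q$. Then $Z$ does not depend on $R$, and $Y$ is an affine function of $R$. Write $Y=Y_0+TR$, where $T$ is a fixed $r\times n^2$ matrix.

- If $R$ is uniform, then $Y$ is uniform on $Y_0+\operatorname{col}(T)$.
- If $R=H^{\mathsf T}b$ and $H$ is given, then $Y$ is uniform on $Y_0+\operatorname{col}(TH^{\mathsf T})$.

By Lemma 4(b), these two distributions are identical, except with probability at most $n^22^{-t}$ over $H$. The output depends only on $P$, $Y$ and $Z$, and whether an output is correct depends only on $G$. So the replacement adds at most $n^22^{-t}$ to the failure probability. The total is at most
$$(5n+n^2)\,2^{-t}\le(n+1)^3\,(n+1)^{-(c+3)}\le n^{-c}.$$

### 3.4 Space

The matrices $Y$ and $Z$, the vector $b$ and the three fingerprints take $O(m^2)$ bits. Updates need no more than this.

The decoder enumerates sparse vectors one at a time and tests acceptance by Gaussian elimination. It tests membership in $\widehat S$ on demand in the same way. The matrix $X$ has at most $\operatorname{rank}Y\le4k$ columns, all sparse, so it takes $O(kt\lambda)=O(m^2)$ bits. The matrices $\Lambda$ and $\Lambda Z\Lambda^{\mathsf T}$ also take $O(m^2)$ bits.

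The matrix $\widehat A$ is never stored. Each of its entries is computed when needed from $\Lambda Z\Lambda^{\mathsf T}$ and two rows of $X$. Every matched vertex indexes one of the at most $4kt$ nonzero rows of $X$, so the matching takes $O(kt\lambda)$ bits. In the situation of Section 3.2 we have $|\widehat S|\le\dim W\le 4k$. The algorithm may therefore abort if $|\widehat S|>4k$, and then the whole output list fits in $O(kt\lambda)$ bits.

The total is $O(m^2)=O(k^2+\log^4n)$ bits, for every choice of the random bits. This proves Theorem 2, and with it Theorem 1. ∎
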